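# How fast can the distinct squares of a string be counted?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distinct squares of a string can be counted in linear time, but a single edit may create linearly many of them, and a compressed string may contain exponentially many in the size of its description. We show that their exact number can be maintained in deterministic amortized polylogarithmic time under insertions of symbols and under deletions, moves and copies of arbitrary factors. Consequently, it can be computed in time $g\log^{O(1)}n$ for a string of length $n$ given by a grammar or a Lempel–Ziv parsing of size $g$. These bounds rest on a structural result: the distinct squares form $O(\delta\log(2n/\delta))$ simple families, where $\delta$ is the substring complexity, and this number of families is optimal. In contrast, counting the distinct *lengths* of the squares of a compressed string is #P-hard.

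## 1. Introduction

A square is a string $u^2=uu$, and the non-empty string $u$ is its *generator*. Fraenkel and Simpson [11] showed in 1998 that a string of length $n$ has at most $2n$ distinct squares. Deza, Franek and Thierry [10] lowered the bound to $\lfloor 11n/6\rfloor$ by describing the structure of double squares. Brlek and Li [5] proved the conjectured bound $n$, which was recently improved to $n-\frac12\sqrt n+5$ in [22]. This matches the construction of [11] up to the coefficient of $\sqrt n$.

We do not improve these extremal bounds. We consider the companion problem of finding the exact number of distinct squares of a given string. Gusfield and Stoye [13] solved it in linear time for fixed alphabets, and integer alphabets are treated in [2, 9]. For a packed string over $\sigma$ symbols, Charalampopoulos et al. [8] achieved time $O(n/\log_\sigma n)$. For a changing string, Amir et al. [1] maintain the longest square and a representation of all occurrences of squares. For a grammar-compressed string, I et al. [14] represent all runs and count the occurrences of squares in polynomial time. The last two results do not identify equal squares at different positions. To our knowledge, counting distinct squares was not known to be possible in polylogarithmic time per edit, or in time nearly linear in the compressed size.

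The difficulty comes from the configuration underlying the double squares of [10]. Two touching runs with the same root can carry many squares $(u_1^{e}u_2)^2$ whose generators are primitive and pairwise non-conjugate. In [8] such configurations are called pyramids, and they are grouped in order to remove duplicates. We build on that idea, on the grouping of squares by Lyndon roots in [9], and on the detection of squares through the occurrences of a block in [1], which extends the method of Main and Lorentz [19].

We assign to every square a code that depends on the square alone. The squares through any one position are covered by $O(\log n)$ sets of codes, which we call *stacks*. The size of any union of stacks reduces to sizes of unions of intervals. Stacks can therefore be inserted and deleted independently of one another, however they overlap, and this yields both the dynamic and the compressed bounds.

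## 2. Combinatorics of stacks

### 2.1. Preliminaries

Strings are over an ordered alphabet and are indexed from 0. We write $x[i,j)$ for the factor $x[i]\cdots x[j-1]$, and $\mathrm{per}(u)$ for the least period of $u$. A string is *primitive* if it is not a power of a shorter string. The lexicographically least rotation of a primitive string is its *Lyndon rotation*. For a primitive string $\lambda$, indices are read modulo $|\lambda|$, and we put
$$\lambda\langle\alpha,p\rangle=\lambda[\alpha]\,\lambda[\alpha+1]\cdots\lambda[\alpha+p-1].$$

We use two classical facts.

**Lemma 1 (Synchronization).** *If $\lambda$ is primitive, $p\ge|\lambda|$, and $\lambda\langle\alpha,p\rangle=\lambda\langle\beta,p\rangle$, then $\alpha\equiv\beta \pmod{|\lambda|}$.*

**Lemma 2 (Fine and Wilf).** *A string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.*

In particular, $\lambda\langle\alpha,p\rangle$ has least period $|\lambda|$ when $p\ge2|\lambda|$.

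A *run* of $x$ with period $q$ is an interval $R=[s,e)$ such that $\mathrm{per}(x[s,e))=q$, $e-s\ge 2q$, and the period $q$ extends in neither direction. Its *root* $\lambda$ is the Lyndon rotation of $x[s,s+q)$. Its *shift* is the residue $\varphi$ modulo $q$ for which $x[i]=\lambda[i+\varphi]$ throughout $R$. Two different runs with period $q$ share fewer than $q$ positions.

### 2.2. Codes and stacks

Let $\lambda$ be primitive of length $q$, and let $0<d<q$. Cut the cycle $\mathbb Z_q$ between $\alpha$ and $\alpha+1$ whenever $\lambda[\alpha]\ne\lambda[\alpha+d]$. By Lemma 1 there is at least one cut. The resulting sequences of consecutive residues are the *arcs* of $(\lambda,d)$. The only arc of $(\lambda,0)$ is, by convention, $(0,1,\dots,q-1)$.

**Definition 3.** Let $u^2$ be a square and $p=|u|$. The square is *periodic* if $\mathrm{per}(u)\le p/8$, and *plain* otherwise. Its *code* is the following triple (type, level, offset).

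1. If $u^2$ is plain, let $\lambda$ be the Lyndon rotation of the primitive root of $u$, and write $u=\lambda\langle\alpha,p\rangle$ with $0\le\alpha<|\lambda|$. The type is $(\lambda,p)$, the level is 1, and the offset is $\alpha$. The *width* of this type is $|\lambda|$.

2. If $u^2$ is periodic, let $q=\mathrm{per}(u)$, let $\lambda$ be the Lyndon rotation of $u[0,q)$, and write $u=\lambda\langle\alpha,p\rangle$. Let $d=p\bmod q$, and let $A$ be the arc of $(\lambda,d)$ containing $\alpha$. The type is $(\lambda,d,A)$, the level is $\lfloor p/q\rfloor-7$, and the offset is the rank of $\alpha$ in $A$, counted from 0. The width of this type is $|A|$.

The code is well defined by Lemma 1. It determines $\lambda$, $\alpha$ and $p$, so different squares have different codes.

The type alone determines whether $u$ is primitive. For a plain square the condition is $p=|\lambda|$. For a periodic square it is $d\neq0$. Indeed, $d=0$ makes $u$ a proper power. Conversely, if $u=v^k$ with $k\ge2$, then $q$ divides $|v|$ by Lemma 2, and so $d=0$.

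**Definition 4.** Let $t$ be a type of width $m$, let $h\ge1$, and let $I$ be a non-empty interval of integers in $[0,m)$. The *stack* of type $t$, *height* $h$ and *top* $I$ is the set
$$\{(t,k,j): 1\le k<h,\ 0\le j<m\}\ \cup\ \{(t,h,j): j\in I\}.$$
It is a *stack of $x$* if each of its elements is the code of a square occurring in $x$. A family of stacks *covers* a square if one of them contains its code.

**Lemma 5.** *Consider a non-empty finite family of stacks of one type, of width $m$. Let $H$ be their greatest height, and let $J$ be the union of the tops of those of height $H$. Then the union of the family has $(H-1)m+|J|$ elements.*

*Proof.* Any stack of height $H$ contains all the triples of this type with level less than $H$. Only stacks of height $H$ contain triples of level $H$. ∎

### 2.3. Touching runs

**Lemma 6.** *Let $R=[s,e)$ and $R'=[s',e')$, with $s\le s'$, be runs of $x$ with the same root $\lambda$ of length $q$. Consider the squares with generator length at least $8q$ that occur with first half in $R$ and second half in $R'$. Their codes form a union of at most two stacks.*

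*Proof.* These squares are periodic, and their generators have least period $q$. Let $\varphi$ and $\varphi'$ be the shifts of the two runs.

(a) Case $R=R'$. By Lemma 1 the generator length is a multiple of $q$, so all the squares have the same type, with $d=0$. Those of level $k$ have generator length $p=(k+7)q$. They start exactly at the positions $i\in[s,e-2p]$, and the offset is $(i+\varphi)\bmod q$.

Put $H=\lfloor (e-s)/(2q)\rfloor-7$. If $H<1$, there is no such square. Otherwise, each level below $H$ has more than $q$ starting positions, and so has all offsets. The offsets of level $H$ are consecutive modulo $q$, and so form at most two intervals.

(b) Case $R\ne R'$. Then $s<s'$ and $e<e'$. The centre $c$ of a square, that is, the starting position of its second half, must satisfy $s'\le c\le e$. We may therefore assume $s'\le e$. Put $d=(\varphi-\varphi')\bmod q$. We have $d\ne0$, as otherwise $x[s,e')$ would have period $q$.

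By Lemma 1, a square of the required kind with centre $c\in[s',e]$ and generator length $p\ge8q$ exists exactly when
$$p\equiv d \pmod q\qquad\text{and}\qquad p\le f(c):=\min(c-s,\ e'-c).$$
Its generator is $\lambda\langle c+\varphi',p\rangle$.

The residues $c+\varphi'$ for $s'\le c\le e$ are distinct, since $e-s'<q$. We claim that they form an entire arc of $(\lambda,d)$. The cycle is cut after $c+\varphi'$ exactly when $\lambda[c+\varphi']\ne\lambda[c+\varphi]$.

- For $s'\le c<e$, both symbols equal $x[c]$, so there is no cut.
- For $c=e$, the first symbol equals $x[e]$ and the second does not, by the maximality of $R$.
- For $c=s'-1$, the second symbol equals $x[s'-1]$ and the first does not, by the maximality of $R'$.

This proves the claim. Thus all the squares have the same type, and centre $c$ corresponds to offset $c-s'$.

The levels present at this offset are the integers from 1 to $h(c)=\lfloor(f(c)-d)/q\rfloor-7$. On $[s',e]$ the function $f$ is concave and varies by less than $q$. Hence, with $H=\max h$, the function $h$ equals $H$ on an interval and $H-1$ elsewhere. The codes form one stack if $H\ge1$, and the empty set otherwise. ∎

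For instance, let $x=(aab)^{10}(aba)^9ab$. The runs $[0,31)$ and $[30,59)$ have root $aab$, and they give $d=2$ and the arc $(1,2)$. The stack has height 2. Its first level consists of $((aba)^8ab)^2$ and $((baa)^8ba)^2$, and its top consists of $((aba)^9ab)^2$.

## 3. Stacks and the problem of distinct squares

**Definition 7.** Let $\ell\in\{1,2,4,\dots\}$. A square has *scale* $\ell$ if its generator length $p$ satisfies $2\ell-1\le p<4\ell-1$. An *$\ell$-block* of $x$ is an interval $[a,a+\ell)\subseteq[0,|x|)$ such that $\ell$ divides $a$. An occurrence of a square is *anchored* at this block if the square has scale $\ell$ and its first half contains the block.

Every square has exactly one scale. Every occurrence is anchored at some block, since any $2\ell-1$ consecutive positions contain an $\ell$-block.

**Lemma 8 (Block lemma).** *The squares anchored at a given block of $x$ are covered by $O(1)$ stacks of $x$.*

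We defer the proof to Section 5.1.

Let $d_r(x)$ be the number of distinct factors of $x$ of length $r$. The *substring complexity* of $x$ is $\delta=\max_{r\ge1} d_r(x)/r$. Up to a constant factor, it is a lower bound on the size of every grammar and every Lempel–Ziv parsing of $x$, see [18]. The count of leftmost occurrences in the next proof follows that paper.

**Theorem 9.** *The codes of the distinct squares of a string of length $n$ and substring complexity $\delta$ form a union of $O(\delta\log(2n/\delta))$ stacks. This bound is tight up to a constant factor.*

*Proof.* Mark a block if the leftmost occurrence of some square is anchored at it. By Lemma 8 it suffices to count the marked blocks.

If $[a,a+\ell)$ is marked, then $[a-4\ell,a+8\ell)$ contains a leftmost occurrence. Suppose that $5\ell\le a\le n-9\ell$, which excludes at most 14 of the $\ell$-blocks. For each of the $\ell$ positions $i\in[a-5\ell,a-4\ell)$, the interval $[i,i+13\ell)$ contains that leftmost occurrence. It is therefore the leftmost occurrence of its own content.

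Different $\ell$-blocks give different positions $i$, and hence different factors. So at most $d_{13\ell}(x)/\ell+14\le 27\delta$ of the $\ell$-blocks are marked. Summing $\min(27\delta,n/\ell)$ over the scales gives the upper bound.

For tightness, let $k\ge1$ and $m\ge2$. Concatenate $k$ copies of the prefix of length $2^m$ of the Thue–Morse word, written over disjoint pairs of symbols. The Thue–Morse word is cube-free and has $O(r)$ factors of length $r$ [4]. Thus $n=k2^m$, $\delta=\Theta(k)$, and all squares are plain.

For $0\le j\le m-2$, each copy begins with the image of $0110$ under the $j$-th power of the Thue–Morse morphism, and so contains a square with generator length $2^j$. These $k(m-1)$ squares have different types, so no stack covers two of them. ∎

## 4. An upper bound for the cost of counting

The *text* is initially empty. An *update* inserts a symbol, deletes a factor, or inserts a copy of a factor at a specified position. Factors are specified by their endpoints. A substitution, or a move of a factor, takes two updates.

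Let $N\geq 2$ bound both the length of the text and the number of updates. We use a word RAM with words of $\Theta(\log N)$ bits, and each symbol fits in a word.

### 4.1. Handling strings

We use two known tools. The first maintains a growing collection of strings, of total length $N^{O(1)}$, under the following *basic operations*:

- add a one-symbol string, the concatenation of two stored strings, or a factor of a stored string;
- return a specified symbol of a stored string;
- return the length of the longest common prefix, or suffix, of two factors;
- given factors $v$ and $w$ with $|w|\le2|v|$, return the starting positions of $v$ in $w$ as an arithmetic progression.

Each operation takes time $O(\log^2N)$ with high probability [7, 12]. There is also a deterministic implementation with time $\log^{O(1)}N$ [16]. We write $\tau$ for the cost of one basic operation. Two stored strings are compared lexicographically in time $O(\tau)$.

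The second tool is Rytter's *AVL grammar* [20]. This is a directed acyclic graph whose leaves are symbols, and whose other nodes have two ordered children with heights differing by at most one. A node $X$ spells the concatenation $\mathrm{val}(X)$ of the strings spelled by its children, and its height is $O(\log N)$. A node spelling a concatenation of two represented strings, or a factor of one, is built in time $O(\log N)$. This adds $O(\log N)$ nodes and changes no existing node.

We represent the text by an AVL grammar, and we add $\mathrm{val}(X)$ to the collection whenever a node $X$ is created.

**Lemma 10.** *At an additional cost of $O(\tau\log N)$ per created node, the following query can be answered in time $O(\tau\log^2N)$: given a primitive factor of $\mathrm{val}(X)$, find the position where its Lyndon rotation starts.*

The proof is given in Section 5.2.

A stack is stored in $O(1)$ words. The string $\lambda$ is a reference to the collection, and an arc is given by its first residue and its size.

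**Lemma 11.** *For $x=\mathrm{val}(X)$, the stacks of Lemma 8 for a given block can be computed in time $O(\tau\log^2N)$.*

This lemma is proved together with Lemma 8 in Section 5.1.

### 4.2. Handling stacks

**Claim 12.** *A multiset of $N^{O(1)}$ stacks can be maintained, in time $O(\tau\log N)$ per insertion or deletion, together with the size of its union.*

*Proof.* Keep the types that are present in a balanced search tree. A comparison of two types costs $O(\tau)$. For each type, keep the heights that are present in a second balanced search tree.

For each type and height, keep the multiset of tops in a segment tree over $[0,N)$ whose vertices are allocated when needed [3]. An interval is split into $O(\log N)$ ranges of vertices, and a counter at each of these vertices is changed by one. Each vertex also stores the number of points covered by the intervals recorded at or below it. This number is the size of its range if its counter is positive, and otherwise the sum of the numbers at its children. An insertion or deletion thus takes time $O(\log N)$, and the root holds the size of the union of the tops.

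An operation affects one type only. We evaluate the formula of Lemma 5 for this type before and after the operation, and add the difference to the total. ∎

**Claim 13.** *With each internal node $X$ one can associate, in time $O(\tau\log^3N)$, a list of $O(\log N)$ stacks depending only on $X$, so that the following holds. For every node $T$, the union of the stacks listed at the nodes reachable from $T$ is the set of codes of the squares of $\mathrm{val}(T)$.*

*Proof.* Let $X$ have children $Y$ and $Z$, and put $b=|\mathrm{val}(Y)|$. An occurrence of a square of scale $\ell$ in $\mathrm{val}(X)$ that meets both children is anchored at a block $[a,a+\ell)$ with $|a-b|<8\ell$. There are at most 16 such blocks for each scale. We list the stacks given by Lemma 11 for all of them.

If $X$ is reachable from $T$, then $\mathrm{val}(X)$ is a factor of $\mathrm{val}(T)$. So the stacks listed at $X$ are stacks of $\mathrm{val}(T)$. Conversely, take an occurrence of a square in $\mathrm{val}(T)$, and descend from $T$ as long as the occurrence lies within one child. A square has at least two symbols, so the descent stops at an internal node. The list of that node covers the square. ∎

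### 4.3. New upper bounds

**Theorem 14.** *The number of distinct squares of the text can be maintained in amortized time $O(\tau\log^4N)$ per update, and hence in deterministic amortized time $\log^{O(1)}N$. The same holds for the number of distinct squares with primitive generator.*

*Proof.* Call a node *live* if it is reachable from the node spelling the current text. We keep the lists of all live nodes in the multiset of Claim 12. By Claim 13 and the injectivity of codes, the size of the union is the number of distinct squares.

An update consists of $O(1)$ extractions and concatenations, and so creates $O(\log N)$ nodes. We compute the data of Lemma 10 and the lists of Claim 13 for these nodes, children before parents. We then insert the lists of the new nodes that are live. Every old node reachable from the new root was already live. This takes time $O(\tau\log^4N)$.

Nodes that cease to be live are found by reference counting, and their lists are deleted at a cost of $O(\tau\log^2N)$ per node. Such a node never becomes live again, so this cost is charged to its creation.

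Primitivity of the generator depends only on the type. The second count is thus obtained by keeping a second total in Claim 12, restricted to the types with primitive generators. ∎

**Corollary 15.** *Let a string of length $n$ be given by a straight-line grammar with $g$ rules, or by an LZ77 parsing with $g$ phrases. Its distinct squares can be counted in deterministic time $g\log^{O(1)}n$.*

*Proof.* Each rule of the grammar produces a symbol or two non-terminals. Traverse the derivation tree from left to right, expanding each non-terminal at its first occurrence only. At a later occurrence, append a copy of the factor produced by the first one. This builds the string in $O(g)$ updates.

An LZ77 phrase is appended by copying its source or inserting a symbol. If the phrase overlaps its source, $O(\log n)$ copies of doubling lengths suffice.

Every update lengthens the text, so Theorem 14 applies with $N=\max(n,2)$. ∎

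Stacks of different types are disjoint, but the lengths of their squares form arithmetic progressions that may intersect arbitrarily. As a result, Corollary 15 has no analogue for lengths unless P = NP.

**Theorem 16.** *Computing the number of distinct lengths of the squares of a string given by a straight-line grammar is #P-hard.*

The proof is given in Section 5.3.

## 5. Proofs

### 5.1. Proof of Lemmas 8 and 11

Let the block be $[a,a+\ell)$, and put $B=x[a,a+\ell)$ and $q=\mathrm{per}(B)$. Call $p\in[2\ell-1,4\ell-1)$ a *candidate* if $B$ occurs at position $a+p$. The generator length of an anchored square is a candidate.

Suppose that $q\le\ell/2$. Then every occurrence of $B$ lies in a unique run with period $q$. Let $R=[s,e)$ be the run containing the block. Call the runs containing the occurrences at $a+p$, for candidates $p$, the *partners* of $R$. Each partner has the same root as $R$, and either equals $R$ or starts after $s$.

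There are at most four partners. To see this, split the range of $p$ into four parts of $\ell/2$ consecutive integers. Two occurrences from one part share more than $q$ positions, and so lie in the same run.

We need the following equivalence for an anchored occurrence of $u^2$ with $|u|=p$:

$(*)$ *The square is periodic if and only if $q\le p/8$ and its first half lies in $R$.*

Here $q\le p/8$ implies $q<\ell/2$, so $R$ is defined. Sufficiency is clear. For necessity, let $\pi=\mathrm{per}(u)\le p/8<\ell/2$. Then $B$ has periods $q\le\pi$, and $q$ divides $\pi$ by Lemma 2. Since $B$ contains a full period of $u$, the string $u$ has period $q$. So $q=\pi$, and the first half lies in $R$.

**(A) Periodic squares.** By $(*)$, an anchored periodic square has generator length at least $8q$ and its first half lies in $R$. Its second half has period $q$ and contains the occurrence of $B$ at $a+p$, so it lies in a partner. Applying Lemma 6 to $R$ and each partner covers these squares by at most eight stacks of $x$.

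**(B) Plain squares.** We first show that only $O(1)$ generator lengths are possible.

1. Case $q>\ell/8$. Two occurrences of $B$ start more than $\ell/8$ positions apart. So there are at most 16 candidates.

2. Case $q\le\ell/8$. Since $p\ge\ell$, statement $(*)$ shows that the first half of a plain square does not lie in $R$. It therefore contains position $e$ or position $s-1$. Let $R'=[s',e')$ be the partner containing the occurrence at $a+p$. If the first half contains $e$, then the factor $x[a,e+1)$, whose last symbol breaks the period $q$, is repeated $p$ positions later. Hence $e'=e+p$. Symmetrically, if the first half contains $s-1$, then $s'=s+p$. So each partner allows at most two values of $p$.

Fix one of these values $p$ that is a candidate. Let $r$ be the length of the longest common prefix of $x[a,|x|)$ and $x[a+p,|x|)$. Let $l$ be the length of the longest common suffix of $x[0,a)$ and $x[0,a+p)$. The anchored squares with generator length $p$ start exactly at the positions $i$ with
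$$\max(a-l,\ a+\ell-p)\ \le\ i\ \le\ \min(a,\ a+r-p).$$

If $q>p/8$, all of them are plain. Otherwise, by $(*)$, the plain ones are those with $i\notin[s,e-p]$. In both cases the plain squares start in at most two intervals.

Within one such interval, increasing $i$ by one rotates the generator by one symbol. The generators are thus $\lambda\langle\alpha,p\rangle$ for a fixed $\lambda$ and consecutive residues $\alpha$. Their codes form at most two stacks of height 1. This proves Lemma 8.

**(C) Computation.** We first decide whether $q\le\ell/2$, and find $q$ if so. For $\ell=1$ the answer is no. Otherwise, find the first occurrence $a+q'$ of $x[a,a+\ell/2)$ in $x[a+1,a+\ell)$, if any, and test whether $q'$ is a period of $B$. If $q\le\ell/2$, then $q'=q$ by Lemma 1. Conversely, a successful test shows that $q\le q'\le\ell/2$.

Each of the following steps takes $O(1)$ basic operations:

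- finding the candidates, and one candidate in each of the four parts when there is one;
- extending an occurrence of $B$ to its run;
- computing $l$ and $r$;
- finding the length of the primitive root of a generator $u$, which is the first positive position of $u$ in $uu$.

The strings $\lambda$, the shifts of the runs, and the initial offsets in (B) require $O(1)$ queries of Lemma 10.

The rest is arithmetic. In case (b) of Lemma 6, the arc starts at $s'+\varphi'$ and has size $e-s'+1$. The function $f$ is greatest at an integer of $[s',e]$ nearest to $(s+e')/2$, which gives $H$. With $p=(H+7)q+d$, the top consists of the offsets $c-s'$ for $c\in[s',e]\cap[s+p,e'-p]$. This proves Lemma 11. ∎

### 5.2. Proof of Lemma 10

We use the technique of significant suffixes [15, 17]. Call a non-empty suffix $v$ of $w$ *useful* if there is a string $t$ for which $vt$ is the least of the strings $v't$, where $v'$ ranges over the non-empty suffixes of $w$. At each node $X$ we store a list of $O(\log N)$ suffixes of $\mathrm{val}(X)$, ordered by length, that includes all the useful ones. A leaf stores its symbol.

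Let $v$ and $v'$ be suffixes of $w$ with $0<|v|<|v'|$. Two rules allow us to discard one of them.

1. If $v$ is not a prefix of $v'$, then the lexicographically larger of the two is not useful.

2. If $v$ is a prefix of $v'$ and $|v'|<2|v|$, then $v$ is not useful. Indeed, $v'=yyz$ and $v=yz$ for some non-empty $y$ and $z$. For any $t$, either $zt<yzt$, or $yzt<zt$ and then $yyzt<yzt$.

Let $X$ have children $Y$ and $Z$. A useful suffix of $\mathrm{val}(X)$ is either a useful suffix of $\mathrm{val}(Z)$, or a useful suffix of $\mathrm{val}(Y)$ followed by $\mathrm{val}(Z)$. So the lists of $Y$ and $Z$ supply $O(\log N)$ possibilities.

We scan them by increasing length, and compare each with the last suffix retained so far. If a rule discards the retained suffix, we repeat the comparison with its predecessor. If a rule discards the new suffix, we go on to the next one. If no rule applies, or nothing is retained, we retain the new suffix.

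This takes $O(\log N)$ comparisons. Each retained suffix is at least twice as long as its predecessor, so the list has at most $1+\log_2|\mathrm{val}(X)|$ entries.

Now let $y$ be a primitive factor of $\mathrm{val}(X)$. For a non-empty suffix $v$ of $y$, the string $vy$ begins with the rotation of $y$ that starts at $v$. The rotations are distinct, so the least string $vy$ identifies the Lyndon rotation.

The factor $y$ is a concatenation of the strings spelled by $O(\log N)$ nodes. The optimal $v$ starts in one of these strings, at the beginning of one of its useful suffixes. This leaves $O(\log^2N)$ positions, and we compare the corresponding rotations as factors of $yy$. ∎

### 5.3. Proof of Theorem 16

We reduce from counting the satisfying assignments of a 3-CNF formula, using the Chinese remainder encoding of Stockmeyer and Meyer [21]. Assign the first odd primes $\pi_1,\dots,\pi_k$ to the variables, and put $M=\pi_1\cdots\pi_k$.

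Call $p\in[1,M]$ *good* if every residue $p\bmod\pi_i$ is 1 or 2, and these residues, read as true and false, satisfy the formula. The good integers correspond bijectively to the satisfying assignments.

The other integers of $[1,M]$ form a union of polynomially many classes $p\equiv d\pmod q$, with $0\le d<q$ and $q$ polynomially bounded. There is one class for each $\pi_i$ and each residue other than 1 and 2. There is also one for each non-tautological clause, where $q$ is the product of its primes and $d$ encodes its falsifying assignment.

For each class, take a new alphabet identified with $\mathbb Z_q$, and define a string $w$ of length $2M$ by
$$w[i]=i\bmod q,\qquad w[M+i]=(i-d)\bmod q\qquad(0\le i<M).$$
It has a grammar of size $O(q+\log M)$.

Since $q$ divides $M$, a square with centre $M$ and generator length $p\le M$ exists exactly when $p\equiv d\pmod q$.

Any other square of $w$ has generator length divisible by $q$. To see this, note that each symbol is followed by its successor in $\mathbb Z_q$, except possibly for the pair $w[M-1]w[M]$. An exceptional pair occurs only once, so it cannot lie within a half of a square. A square with another centre therefore consists of consecutive residues. No multiple of $q$ is good.

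Concatenate these strings over all the classes. As their alphabets are disjoint, every square lies within one of them. The generator lengths that occur are thus exactly the integers of $[1,M]$ that are not good. Their number is $M$ minus the number of satisfying assignments. ∎
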